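\documentclass[a4paper,aps,pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\br}{\mathbf r}
\newcommand{\bk}{\mathbf k}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Optimally flat bands of any Chern number in twistless synthetic bilayers with real tunneling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In twistless twistronics, two internal states of atoms in one optical lattice act as two layers, and a modulated Raman coupling creates the supercell. Salamon \emph{et al.} [arXiv:2008.02854] found numerically that imaginary next-nearest-neighbor tunneling gives such a bilayer bands with Chern numbers $\pm1$. We prove that on-site fields alone can produce any Chern number, together with the best possible scaling of width and gap. We take a square lattice with uniform real nearest-neighbor tunneling $t$, a Raman coupling of at most $2t$, and a bounded potential and detuning. For every integer $C\neq0$ we construct an isolated band with Chern number $C$, width at most $te^{-cN}$ and gap at least $ct/\sqrt N$. Here $N$ is the number of sites in the supercell and $c>0$ depends only on $C$. No bounded on-site pattern improves on either order. The bands below, the flat band and the bands above carry the Chern triplet $(-C,C,0)$. The fields do not grow with $N$, and no adiabatic limit is taken. The flatness follows from an exact chiral form of the Hamiltonian at the band energy, which we enforce with four real on-site corrections per eight sites. On a depleted lattice the corrections are unnecessary and the fields are given in closed form.
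\end{abstract}

\maketitle

\section{Introduction}

A small twist between two graphene sheets can nearly freeze the motion of their electrons~\cite{BM}. The discovery of correlated insulators at this magic angle~\cite{Cao} made flat bands the central theme of twistronics. Their origin is clearest in the chiral limit~\cite{TKV}, where the Hamiltonian is off-diagonal and the flat band consists of zero modes, like those of a Dirac particle in a magnetic field~\cite{AC}.

Flat bands are of special interest when they are topological. A filled band contributes its Chern number to the Hall conductivity~\cite{TKNN}, even at zero net magnetic field~\cite{Haldane}. A Chern band should have a small width and a large gap if interactions are to dominate within it. With finite-range hopping the width cannot vanish~\cite{Chen}. It can, however, be exponentially small in the size of the unit cell, as in the Hofstadter model~\cite{Harper}, which also has flat bands with higher Chern numbers~\cite{Moller}. That model requires complex tunneling, and its flatness rests on magnetic translation symmetry.

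Ultracold atoms allow these ideas to be tested without a physical twist. Salamon \emph{et al.}~\cite{S1} proposed to treat two internal states as layers and to modulate the Raman coupling between them. They obtained quasi-flat bands whose width decreases as the inverse of the coupling. In Ref.~\cite{S2} they added imaginary next-nearest-neighbor tunneling and found numerically the Chern triplets $(0,0,0)$, $(-1,0,1)$ and $(-1,1,0)$. Only in the last case is the quasi-flat group of bands itself topological.

Other work has shown that on-site couplings can generate Chern bands, through optical flux lattices~\cite{Cooper} or skyrmion textures~\cite{Hamamoto}. Sommer and Cooper~\cite{Sommer} and Burba \emph{et al.}~\cite{Burba} designed continuum lattices whose $|C|=1$ band is exactly flat in the adiabatic limit of infinite coupling. They also showed how tuning reduces the width away from that limit. Xi \emph{et al.}~\cite{Xi} found narrow bands with $|C|=1$ and $2$ numerically in a lattice spin texture at finite coupling. In twisted optical lattices, a nearly flat $|C|=1$ band has been predicted to arise from interactions~\cite{Yang}. These works leave open how flat a Chern band can be when the tunneling is real and the on-site fields stay bounded.

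Here we answer this question for the square-lattice synthetic bilayer, up to constants that depend on $C$ and on the field bound. For every $C\neq0$ we construct a band whose width and gap both have the optimal dependence on the supercell size. The construction uses several known ideas. Flux is imprinted through hops that change the internal state, as in Refs.~\cite{JZ,GD}. Higher Chern numbers come from a flux close to $2\pi/C$, as in Ref.~\cite{Moller}. Zero modes are protected by a chiral form that holds after a nonunitary transformation, as in the generalized chiral symmetry of Ref.~\cite{Kawa}. The main new step is to show that on-site fields can restore this form \emph{exactly}, although the tunneling processes of the square lattice break it. Without this step the unwanted processes would be expected to set a floor on the width.

Section~\ref{sec:system} defines the model and states the results. Section~\ref{sec:magic} introduces magic configurations and derives their band structure. We build them explicitly on a depleted lattice in Sec.~\ref{sec:depleted}, and then on the uniform square lattice in Sec.~\ref{sec:uniform}. Section~\ref{sec:limits} proves optimality. Section~\ref{sec:exp} discusses experimental requirements, and Sec.~\ref{sec:concl} concludes.

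\section{The system}\label{sec:system}

Let $a_\br=(a_{\br,+},a_{\br,-})^T$ annihilate an atom at site $\br\in\mathbb Z^2$ in one of the two layers. We omit the spectator spin of Ref.~\cite{S2}, which only doubles every band. The Hamiltonian is
\begin{equation}\label{eq:H}
H=-t\sum_{\langle\br\br'\rangle}\big(a_\br^\dagger a_{\br'}+\mathrm{h.c.}\big)+\sum_\br a_\br^\dagger V(\br)a_\br,\qquad
V=\begin{pmatrix}\mu+\delta&\Omega^*\\ \Omega&\mu-\delta\end{pmatrix}.
\end{equation}
The tunneling $t>0$ is the same on all bonds and in both layers. The potential $\mu(\br)$, the detuning $\delta(\br)$ and the complex Raman coupling $\Omega(\br)$ are periodic, with $N$ sites per supercell. There are $2N$ bands, which we order by energy. We write $W$ for the width of a band and $\Delta$ for its distance from the rest of the spectrum.

Compared with Ref.~\cite{S2}, we have removed the complex tunneling, allowed a general on-site pattern, and added the detuning. The detuning is necessary. Let $\tau_{x,y,z}$ be the Pauli matrices of the layer index. If $\delta\equiv0$, then $\tau_xH^*\tau_x=H$. This antiunitary symmetry makes the Berry curvature odd in $\bk$, so all Chern numbers vanish.

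\begin{theorem}\label{thm:main}
For every integer $C\ne0$ there are positive constants $K$, $c$ and $q_0$ with the following property. For each $q\ge q_0$ with $q\equiv-1 \pmod{|C|}$, there is a pattern $V$ with $N=8q$, $|\Omega(\br)|\le2t$ and $\|V(\br)\|\le Kt$, such that $H$ has a single isolated band with
\begin{equation}\label{eq:main}
W\le t\,e^{-cN},\qquad \Delta\ge \frac{c\,t}{\sqrt N}.
\end{equation}
The total Chern numbers of the bands below it, of the band itself, and of the bands above it are $(-C,C,0)$.
\end{theorem}

\begin{theorem}\label{thm:opt}
Let $V$ be any periodic pattern with $N$ sites per supercell and $\|V(\br)\|\le Kt$. Every band obeys the first of the bounds below, and every isolated band with Chern number $C\neq0$ obeys the second:
\begin{equation}\label{eq:opt}
W\ge t\,(2K+8)^{1-2N},\qquad \Delta\le 4t\sqrt{\frac{\pi}{|C|N}} .
\end{equation}
\end{theorem}

From now on $t=1$ and $C\ge1$. Replacing $V$ by $V^*$ reverses all Chern numbers, so their overall sign need not be tracked. The letters $c,c'$ denote positive constants that depend only on $C$ and may change from line to line.

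We divide the square lattice into cells of eight sites, labeled by $n=(n_1,n_2)$ and placed at $n_1(2,2)+n_2(4,0)$. With $y$ increasing upwards, the arrangement is
\begin{equation}\label{eq:cell}
\begin{matrix}
3&P&P&P&3&P&P&P\\
B&2&A&1&B&2&A&1\\
P&P&3&P&P&P&3&P\\
A&1&B&2&A&1&B&2
\end{matrix}
\end{equation}
Within a cell, $A$ sits at $(0,0)$ and $B$ at $(2,0)$. The \emph{link sites} $1,2,3$ sit at $(1,0)$, $(3,0)$, $(2,1)$, and the three $P$ sites fill the remaining positions. Let $e_1=(1,0)$ and $e_2=(0,1)$ be the unit steps in $n$. Links $1,2,3$ of cell $n$ join $B(n)$ to $A(n)$, $A(n+e_2)$ and $A(n+e_1)$, respectively. Thus $A$ and $B$ form a honeycomb lattice. No two link sites are adjacent.

On each type of site the fields depend on the cell only through the phase
\begin{equation}\label{eq:theta}
\varphi=\theta n_2,\qquad \theta=\frac{2\pi}{C}\Big(1+\frac1q\Big).
\end{equation}
Since $q\theta\in2\pi\mathbb Z$, the supercell consists of $q$ cells. We treat two geometries:\\
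\textbf{(i) Depleted lattice.} The $P$ sites are removed. This case is solvable in closed form.\\
\textbf{(ii) Uniform lattice.} All sites and bonds of Eq.~\eqref{eq:H} are present. This is the setting of Theorem~\ref{thm:main}.

\section{Magic configurations and flat bands}\label{sec:magic}

\subsection{Chiral form}

Let $(T^d\psi)(n)=\psi(n+d)$ and $T_j=T^{e_j}$. We work with series
\begin{equation}\label{eq:alg}
X=\sum_{d\in\mathbb Z^2}f_d(\varphi)T^d,\qquad \|X\|=\sum_d128^{|d|}\,\|f_d\| .
\end{equation}
Each $f_d$ is a $2\pi$-periodic $C^1$ function, with $\|f\|=\max|f|+\max|f'|$. The length $|d|=\max(|d_1|,|d_2|,|d_1+d_2|)$ counts steps on the triangular lattice. With the rule $T^df(\varphi)=f(\varphi+\theta d_2)T^d$, the series of finite norm form a Banach algebra $\cA$. For every $\theta$ we have $\|XY\|\le\|X\|\|Y\|$ and $\|X^\dagger\|=\|X\|$.

On Bloch waves with $\psi(n+e_1)=e^{ik_1}\psi(n)$ and $\psi(n+qe_2)=e^{ik_2}\psi(n)$, an element $X$ acts as a $q\times q$ matrix $X(\bk)$. This matrix is continuous and periodic in $\bk$, and its operator norm is at most $\|X\|$.

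Our reference operator describes an anisotropic honeycomb lattice with flux $\theta$ per hexagon:
\begin{equation}\label{eq:D0}
D_0=1+iT_2+\tfrac12e^{i\varphi}T_1 .
\end{equation}
We call a family of patterns, indexed by $q$, a \emph{magic configuration} if its Bloch Hamiltonians satisfy
\begin{equation}\label{eq:magic}
Q(\bk)^\dagger H(\bk)Q(\bk)=\begin{pmatrix}0&D(\bk)^\dagger\\ D(\bk)&m\end{pmatrix}\oplus R(\bk),\qquad m=q^{-1/2},
\end{equation}
under the following conditions.
\begin{enumerate}
\item[(a)] $Q$ is continuous and periodic in $\bk$, and $Q$, $Q^{-1}$, $R^{-1}$ are bounded uniformly in $\bk$ and $q$.
\item[(b)] $R$ is the direct sum of a $\bk$-independent block and a positive definite block.
\item[(c)] $D\in\cA$ and $\|D-D_0\|\le\eta$, where $\eta=\eta(C)$ is the constant of Lemma~\ref{lem:D}.
\end{enumerate}
The matrix $Q$ need not be unitary. Equation~\eqref{eq:magic} therefore gives exact information only at zero energy, but this suffices for a band located there.

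\subsection{Zero modes and their Chern number}

\begin{lemma}\label{lem:D}
There is $\eta>0$, depending only on $C$, such that the following holds for $\|D-D_0\|\le\eta$ and all large $q$. The second smallest singular value of $D(\bk)$ is at least $cq^{-1/2}$ for all $\bk$. Moreover, there is a line bundle over the Brillouin zone, with Chern number $\pm C$, whose vectors obey $\|D(\bk)\Psi\|\le e^{-cq}\|\Psi\|$.
\end{lemma}

\emph{Proof. Step 1: a two-term recursion.} Set $T_1=e^{ik}$ with $k=k_1$. We obtain series in $T_2$ alone. Their coefficients depend continuously on $k$, and we take the supremum over $k$ in the norm of each coefficient. This substitution does not increase the norm, because $|d_2|\le|d|$. We have
\[
-iD_0=T_2-a_0,\qquad a_0=i\big(1+\tfrac12e^{i(\varphi+k)}\big),\qquad \|a_0\|\le2,\quad\|a_0^{-1}\|\le4 .
\]
Up to terms of the form $Z(T_2-a_0)$, a monomial $fT_2^l$ equals $fT_2^{l-1}a_0$ for $l>0$ and $fT_2^la_0^{-1}T_2$ for $l<0$. Each replacement lowers $|l|$ by one and multiplies the weighted norm by at most $4/128$. Hence every series can be written as $Z(T_2-a_0)+b(\varphi,k)$, where $Z$ and the function $b$ depend linearly and boundedly on the series. For small $\eta$, the contraction principle then solves
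\[
-i(D-D_0)=Z(T_2-a_0)+b+Zb
\]
with $\|Z\|+\|b\|=O(\eta)$. Equivalently,
\begin{equation}\label{eq:prep}
D=i(1+Z)L,\qquad L=T_2-a,\qquad a=a_0-b .
\end{equation}
Since $\|Z\|\le1/2$, it suffices to prove the lemma for $L$. In the rest of the proof $n$ stands for $n_2$, so that $(L\psi)(n)=\psi(n+1)-a_n\psi(n)$ with $a_n=a(\theta n,k)$.

\emph{Step 2: the envelope.} Define the $2\pi$-periodic function
\[
\Gamma(s,k)=\sum_{j=0}^{C-1}\ln\Big|a\Big(\frac{s+2\pi j}{C},k\Big)\Big| .
\]
For $a=a_0$ it equals $\ln|1-(-2)^{-C}e^{i(s+Ck)}|$. This has exactly two zeros per period, and both are simple. For small $\eta$ the same is true of $\Gamma$, because the two functions are close in the $C^1$ norm in $s$. The zeros depend continuously on $k$, and $|\Gamma|$ is at least $c$ times the distance to the nearest zero. Let $s_+(k)$ be a zero where $\Gamma$ turns from positive to negative, and let $s_-(k)$ be the next zero. Comparison with $a=a_0$ gives
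\begin{equation}\label{eq:wind}
s_+(k+2\pi)=s_+(k)-2\pi C .
\end{equation}

Put $s_n=2\pi n/q$. By Eq.~\eqref{eq:theta}, $\theta n=(s_n+2\pi n)/C$. The sum of $\ln|a_j|$ over $C$ consecutive indices starting at $n$ is therefore $\Gamma(s_n,k)+O(1/q)$. Adding such blocks gives, for $0\le n'-n\le q$,
\[
\sum_{j=n}^{n'-1}\ln|a_j|=\frac{q}{2\pi C}\int_{s_n}^{s_{n'}}\Gamma(s,k)\,ds+O(1).
\]
Between two consecutive zeros, the integral of $|\Gamma|$ over an interval of length $\ell$ is at least $c\ell^2$. Let $n_\pm$ be the integers nearest to $qs_\pm/2\pi$. It follows that
\begin{equation}\label{eq:gauss}
\begin{aligned}
\prod_{j=n}^{n'-1}|a_j|&\le c'e^{-c(n'-n)^2/q}&&\text{for } n_+\le n\le n'\le n_-,\\
\prod_{j=n}^{n'-1}|a_j|^{-1}&\le c'e^{-c(n'-n)^2/q}&&\text{for } n_--q\le n\le n'\le n_+ .
\end{aligned}
\end{equation}

\emph{Step 3: the second singular value.} Take a Bloch wave with $\psi(n_+)=0$ and put $g=L\psi$. On the period $n_--q<n\le n_-$, the recursion gives
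\[
\psi(n)=\sum_{j=n_+}^{n-1}g(j)\prod_{l=j+1}^{n-1}a_l\quad(n>n_+),\qquad
\psi(n)=-\sum_{j=n}^{n_+-1}g(j)\prod_{l=n}^{j}a_l^{-1}\quad(n<n_+).
\]
By Eq.~\eqref{eq:gauss}, both kernels are bounded by a Gaussian in $n-j$ whose sum is $O(\sqrt q)$. Young's inequality yields $\|\psi\|\le c'\sqrt q\,\|L\psi\|$. This holds on a subspace of codimension one, which proves the first claim by the min-max principle.

\emph{Step 4: the zero mode.} Let $\psi_k$ solve $L\psi_k=0$ on $\mathbb Z$ with $\psi_k(0)=1$. Fix $\beta>0$ such that $3\beta$ is smaller than the distance between any two zeros of $\Gamma$, for all $k$. Let $0\le\chi\le1$ be continuous, equal to $1$ on $[-\beta,\beta]$ and to $0$ outside $[-2\beta,2\beta]$. Define
\[
f_k(n)=\chi\big(s_n-s_+(k)\big)\psi_k(n),\qquad \Psi_\bk(n)=\sum_{l\in\mathbb Z}e^{-ik_2l}f_{k_1}(n+lq).
\]
The support of $f_k$ is shorter than a period, so $\Psi_\bk$ is a nonzero Bloch wave. The function $Lf_k$ is nonzero only where $\chi$ varies. There, Eq.~\eqref{eq:gauss} gives $|\psi_k|\le c'e^{-cq}|\psi_k(n_+)|$. Hence $\|L\Psi_\bk\|\le e^{-cq}\|\Psi_\bk\|$ for large $q$.

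The vector $\Psi_\bk$ is continuous in $\bk$ and periodic in $k_2$. Since $\psi_k(n+q)=\psi_k(q)\psi_k(n)$, Eq.~\eqref{eq:wind} gives
\[
\Psi_{(k_1+2\pi,k_2)}=\psi_{k_1}(q)^{-C}\,e^{iCk_2}\,\Psi_{(k_1,k_2)} .
\]
The transition function winds $C$ times with $k_2$, so the Chern number is $\pm C$.\done

Physically, the zero mode is bound to a domain wall at $s_+$. The wall crosses $C$ supercells when $k_1$ traverses the Brillouin zone once.

\subsection{Bands of the bilayer}

\begin{proposition}\label{prop:bands}
For large $q$, a magic configuration has a single isolated band with $W\le e^{-cq}$ and $\Delta\ge cq^{-1/2}$. Its Chern triplet is $\pm(-C,C,0)$.
\end{proposition}

\emph{Proof.} Each singular value $\sigma$ of $D(\bk)$ gives the first block of Eq.~\eqref{eq:magic} two eigenvalues, $(m\pm\sqrt{m^2+4\sigma^2})/2$. By Lemma~\ref{lem:D}, $q$ eigenvalues are at least $m$, one lies in $[-e^{-cq},0]$, and the other $q-1$ lie below $-cq^{-1/2}$.

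We now use Ostrowski's theorem~\cite{HJ}. For Hermitian $H$ and invertible $Q$, the $j$th eigenvalue of $Q^\dagger HQ$ equals the $j$th eigenvalue of $H$ times a factor between $\|Q^{-1}\|^{-2}$ and $\|Q\|^2$. By (a), $H(\bk)$ therefore has exactly one exponentially small eigenvalue, which is nonpositive. All others have modulus at least $cq^{-1/2}$. By (b), the number of positive eigenvalues is independent of $\bk$. The small eigenvalue thus forms one band, with the stated width and gap.

Let $\Phi=Q(\Psi,0,0)$, with $\Psi$ from Lemma~\ref{lem:D}. Then $H\Phi=(Q^\dagger)^{-1}(0,D\Psi,0)$, so $\|H\Phi\|/\|\Phi\|$ is exponentially small, and in particular smaller than the modulus of every other eigenvalue. The projection of $\Phi$ onto the flat band never vanishes. It is therefore an isomorphism of line bundles, and the flat band has Chern number $\pm C$.

Finally, consider the sum of three subspaces: the one on which Eq.~\eqref{eq:magic} has the diagonal entry $m$, the positive spectral subspace of the constant block of $R$, and the space of the positive definite block of $R$. This sum does not depend on $\bk$, so its image under $Q(\bk)$ is a trivial bundle. The form $H(\bk)$ is positive definite on this bundle, whose rank equals the number of bands above the flat band. The projection onto those bands is injective on it, and hence an isomorphism. Their total Chern number is zero. The triplet follows because the Chern numbers of all bands add up to zero.\done

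\section{Depleted lattice}\label{sec:depleted}

Write the field on a link site $\ell$ as $V_\ell=-M_\ell^{-1}$. Let $\Sigma_\ell$ be the sum of the spinors on its neighbors. The terms of $\langle\psi|H|\psi\rangle$ that contain $\psi_\ell$ are
\begin{equation}\label{eq:square}
\psi_\ell^\dagger V_\ell\psi_\ell-\psi_\ell^\dagger\Sigma_\ell-\Sigma_\ell^\dagger\psi_\ell
=(\psi_\ell+M_\ell\Sigma_\ell)^\dagger V_\ell(\psi_\ell+M_\ell\Sigma_\ell)+\Sigma_\ell^\dagger M_\ell\Sigma_\ell .
\end{equation}
Since link sites are not adjacent, the change of variables $\psi_\ell\to\psi_\ell+M_\ell\Sigma_\ell$ decouples all of them exactly. Each link leaves behind a hopping matrix $M_\ell$ between its neighbors. It also adds $M_\ell$ to their on-site fields. Let $S_A$ and $S_B$ denote the sums of $M_\ell$ over the three links next to a given $A$ or $B$ site.

On the depleted lattice we choose
\begin{equation}\label{eq:explicit}
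\begin{gathered}
M_1=\tau_x,\qquad M_2=\tau_y,\qquad M_3=\tfrac12(\tau_x\cos\varphi+\tau_y\sin\varphi),\\
V_A=-S_A+\diag(0,3),\qquad V_B=-S_B+\diag(3,m).
\end{gathered}
\end{equation}
The effective hopping from $A$ to $B$ is then
\[
M_1+M_2T_2+M_3T_1=\begin{pmatrix}0&\widetilde D\\ D_0&0\end{pmatrix},\qquad \widetilde D=1-iT_2+\tfrac12e^{-i\varphi}T_1 .
\]
Every hop changes the layer, so the problem splits into two sectors. The orbitals $(A+,B-)$ give the first block of Eq.~\eqref{eq:magic}, with $D=D_0$. The orbitals $(A-,B+)$ have on-site energy $3$ and a hopping of operator norm at most $5/2$, so their block is at least $1/2$. This block and the link blocks $V_\ell$ make up $R$.

Conditions (a)--(c) hold, and Proposition~\ref{prop:bands} applies. The elementary pattern \eqref{eq:explicit} thus has an exponentially flat band of any prescribed Chern number, with $\|V\|\le5$ for all $C$ and $q$.

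\section{Uniform square lattice}\label{sec:uniform}

A finite potential on the $P$ sites does not remove them. Tunneling through them generates $A$--$A$ and $B$--$B$ hopping of all ranges, which breaks the form \eqref{eq:magic}. We now cancel these terms exactly at a fixed, finite potential. In this section, the constants in $O(\cdot)$ are independent of $\theta$, $q$ and the small parameter $\epsilon$ introduced next.

\subsection{Effective Hamiltonian}

Let $u,v,u',v'$ be four real functions of $\varphi$ with norm at most $1$. The primes are labels. We keep $M_3$ as in Eq.~\eqref{eq:explicit} and set
\begin{equation}\label{eq:fields}
\begin{gathered}
M_1=\begin{pmatrix}1/\epsilon&1\\1&1/\epsilon\end{pmatrix},\qquad
M_2=\begin{pmatrix}v/\epsilon&-i\\ i&v'/\epsilon\end{pmatrix},\qquad V_P=\epsilon^{-4},\\
V_A=-S_A+\diag(1+u,\epsilon^{-2}),\qquad V_B=-S_B+\diag(\epsilon^{-2},1+u').
\end{gathered}
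\end{equation}
The invertibility of $M_2$ will be checked at the end. After we apply Eq.~\eqref{eq:square}, the hopping from $A$ to $B$ is
\[
\begin{pmatrix}\epsilon^{-1}(1+vT_2)&\widetilde D\\ D_0&\epsilon^{-1}(1+v'T_2)\end{pmatrix}.
\]
All terms involving $P$ sites, apart from $V_P$, are $O(1/\epsilon)$.

Write the amplitudes on $B+$ and $A-$ as $\epsilon$ times new variables, and those on $P$ as $\epsilon^2$ times new variables. The block of these orbitals becomes $1+O(\epsilon^2)$, as a matrix over $\cA$. It is positive definite and can be inverted by a Neumann series. Its couplings to the remaining orbitals $(A+,B-)$ are:
\begin{itemize}
\item $1+vT_2$, from $A+$ to $B+$;
\item $(1+v'T_2)^\dagger$, from $B-$ to $A-$;
\item $O(\epsilon)$, to the $P$ orbitals.
\end{itemize}
Completing the square a second time leaves the exact effective form
\begin{equation}\label{eq:heff}
h=\begin{pmatrix}u-vT_2-T_2^\dagger v-T_2^\dagger v^2T_2&D_0^\dagger\\ D_0&u'-v'T_2-T_2^\dagger v'-v'^2\end{pmatrix}+\epsilon^2E
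\end{equation}
on $(A+,B-)$. Here $E$ is a Hermitian $2\times2$ matrix over $\cA$. All entries entering the Neumann series are affine in $(u,v,u',v')$. Hence both the norm of $E$ and its Lipschitz constant in these functions are $O(1)$.

The remainder $E$ contains infinitely many hopping amplitudes, whereas we have only four functions to adjust. The next lemma shows that four are enough.

\subsection{Division by the Dirac operator}

\begin{lemma}\label{lem:div}
Every Hermitian $X\in\cA$ can be written as
\begin{equation}\label{eq:div}
X=D_0^\dagger Y+Y^\dagger D_0+u-vT_2-T_2^\dagger v,
\end{equation}
with $Y\in\cA$ and real functions $u,v$. These can be chosen real-linear in $X$, with $\|Y\|+\|u\|+\|v\|=O(\|X\|)$. The same holds with $D_0$ replaced by $D_0^\dagger$.
\end{lemma}

\emph{Proof.} The argument is a noncommutative version of Weierstrass division. Write $D_0=\sum_{e\in\cT}w_eT^e$ on the triangle $\cT=\{0,e_1,e_2\}$. Every inverse $1/w_e$ and every ratio $w_{e'}/w_e$ has norm at most $4$. We first work modulo terms $D_0^\dagger Y_1+Y_2D_0$.

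For any $e\in\cT$,
\[
fT^d=fT^d(w_eT^e)^{-1}\Big(D_0-\sum_{e'\ne e}w_{e'}T^{e'}\Big).
\]
We may therefore replace $fT^d$ by two monomials with exponents $d+(e'-e)$, each with coefficient norm at most $4\|f\|$. The same identity with $D_0^\dagger$ on the left gives the exponents $d-(e'-e)$.

The six unit vectors of the triangular lattice are, in cyclic order,
\[
e_1,\quad e_2,\quad e_2-e_1,\quad -e_1,\quad -e_2,\quad e_1-e_2 .
\]
The three choices of $e$ and the two signs give all six pairs of adjacent unit vectors. Thus, for any adjacent pair $(p,p')$, one move replaces the exponent $d$ by $d-p$ and $d-p'$.

Suppose $|d|\ge2$. We can write $d=jp+j'p'$ for an adjacent pair, with $j\ge1$, $j'\ge0$ and $|d|=j+j'$. If $j'\ge1$, one move gives two exponents of length $|d|-1$. If $j'=0$, it gives $(j-1)p$ and $(j-1)p+(p-p')$. The vector $p-p'$ is the other neighbor of $p$, so the latter exponent is of the first kind and is shortened by one more move.

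At most two moves therefore reduce the length by one, and they multiply the total coefficient norm by at most $64$. With the weight $128^{|d|}$, the norm of the remainder is at least halved. The terms added to $Y_1$ and $Y_2$ have norm bounded by a fixed multiple of that of the monomial being reduced. We fix the moves for each $d$, iterate, and sum the geometric series. This gives
\[
X=D_0^\dagger Y_1+Y_2D_0+X_1,
\]
linearly and boundedly in $X$, where $X_1$ has only exponents with $|d|\le1$. Taking the Hermitian part makes $X_1$ Hermitian and turns the first two terms into $D_0^\dagger Y+Y^\dagger D_0$.

It remains to reduce $X_1$. Each bond of the triangular lattice lies in exactly one triangle $n+\cT$. Hence $\langle\psi|X_1|\psi\rangle$ is a sum over $n$ of Hermitian forms in the three numbers $\zeta_e=w_e\psi(n+e)$, whose sum is $(D_0\psi)(n)$. A form that vanishes on the plane $\sum_e\zeta_e=0$ is the real part of $(D_0\psi)(n)^*$ times a linear function of the $\zeta_e$. It can be absorbed in $Y$. The Hermitian forms on that plane make up a four-dimensional real space, spanned by the three $|\zeta_e|^2$ and by
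\[
\operatorname{Im}\zeta_0^*\zeta_{e_2}=\operatorname{Re}\psi(n)^*\psi(n+e_2).
\]
The first three forms contribute to $u$ and the last one to $v$. This decomposition uses a fixed finite-dimensional linear map, so it is bounded.

For $D_0^\dagger$ the proof is the same with $\cT$ replaced by $-\cT$. The last form is then $-\operatorname{Re}\psi(n)^*\psi(n-e_2)$.\done

The two functions in Eq.~\eqref{eq:div} correspond to the two Dirac points of the honeycomb lattice. The potential $u$ acts on both valleys equally, while $v$ acts on them with opposite signs, like a Haldane term.

\subsection{Restoring the chiral form}

\emph{Proof of Theorem~\ref{thm:main}.} We look for $\xi=(Y,u,v,Y',u',v')$ such that
\begin{equation}\label{eq:goal}
Q_1^\dagger hQ_1=\begin{pmatrix}0&D^\dagger\\ D&m\end{pmatrix},\qquad Q_1=\begin{pmatrix}1&Y'\\ Y&1\end{pmatrix}.
\end{equation}
The off-diagonal block defines $D$, so only the diagonal blocks impose conditions. By Eq.~\eqref{eq:heff}, these conditions are $\mathcal L\xi+\mathcal N(\xi)=(0,m)$, where
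\[
\mathcal L\xi=\big(D_0^\dagger Y+Y^\dagger D_0+u-vT_2-T_2^\dagger v,\;\; D_0Y'+Y'^\dagger D_0^\dagger+u'-v'T_2-T_2^\dagger v'\big).
\]
The map $\mathcal N$ collects the terms of degree two or more in $\xi$ and the terms containing $\epsilon^2E$. Its values are pairs of Hermitian elements. On the ball $\|\xi\|\le\rho\le1$, it has norm $O(\rho^2+\epsilon^2)$ and Lipschitz constant $O(\rho+\epsilon^2)$.

Lemma~\ref{lem:div} provides a right inverse $\mathcal R$ of $\mathcal L$ with norm $O(1)$. Let $m\le\epsilon^2$ and $\rho=\kappa\epsilon^2$, with $\kappa$ a large absolute constant. For small $\epsilon$, the map
\begin{equation}\label{eq:iter}
\xi\mapsto\mathcal R\big[(0,m)-\mathcal N(\xi)\big]
\end{equation}
sends the ball into itself and is a contraction. Its fixed point solves Eq.~\eqref{eq:goal}, with $\|\xi\|=O(\epsilon^2)$ and $\|D-D_0\|=O(\epsilon^2)$.

We now fix $\epsilon$, depending only on $C$, so small that $\|D-D_0\|\le\eta$ and $\|Y\|,\|Y'\|\le1/2$. We then take $q\ge\epsilon^{-4}$, so that $m\le\epsilon^2$.

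Since $v,v'=O(\epsilon^2)$, we have $\det M_2=-1+O(\epsilon^2)$. All fields in Eq.~\eqref{eq:fields} are therefore well defined, and $\|V\|\le K=2\epsilon^{-4}$ for small $\epsilon$. The Raman coupling has modulus $O(\epsilon^2)$, $1+O(\epsilon^2)$ and $2$ on links $1$, $2$ and $3$. It is at most $\sqrt2+1/2$ on $A$ and $B$, and it vanishes on $P$. Hence $|\Omega|\le2$ everywhere.

Let $Q$ be the product of the two triangular changes of variables, the rescaling, and $Q_1$. Each factor and its inverse is a matrix over $\cA$, bounded independently of $q$. The remainder $R$ consists of the on-site blocks $V_\ell$ and the positive block $1+O(\epsilon^2)$. Conditions (a)--(c) hold, and Proposition~\ref{prop:bands} with $N=8q$ completes the proof.\done

\section{Limits on the width and the gap}\label{sec:limits}

The two bounds of Theorem~\ref{thm:opt} follow from standard arguments. The first is a quantitative form of Thomas's argument against flat bands~\cite{Thomas,FK}. The second is a lattice relative of the gap bound of Onishi and Fu~\cite{OF}.

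\emph{Proof of Theorem~\ref{thm:opt}.} In terms of the Cartesian quasimomentum, the Bloch Hamiltonian is the $2N\times2N$ matrix
\[
H(\bk)=V-\big(e^{ik_x}U_x+e^{ik_y}U_y+\mathrm{h.c.}\big).
\]
Here $U_x$ and $U_y$ are the permutation matrices of the unit translations, taken modulo the supercell.

Let $E_0$ be an energy in a band of width $W$. The function $\det[H(\bk)-E_0]$ is a trigonometric polynomial in $k_x$. Its coefficient of $e^{2iNk_x}$ is $\det(-U_x)$, which has modulus one. The determinant therefore has modulus at least one at some $\bk$. At every $\bk$, however, one eigenvalue is within $W$ of $E_0$, and the others are within $2\|H\|\le2K+8$ of it. Thus $1\le W(2K+8)^{2N-1}$.

For an isolated band, first-order perturbation theory bounds the Berry curvature by
\[
|F|\le\frac{2\,\|\partial_{k_x}H\|\,\|\partial_{k_y}H\|}{\Delta^2}\le\frac{8}{\Delta^2}.
\]
The Brillouin zone has area $4\pi^2/N$. Hence $2\pi|C|\le32\pi^2/(N\Delta^2)$, which is the second bound.\done

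\section{Experimental scheme}\label{sec:exp}

All ingredients are static in the rotating frame, and no lattice shaking or laser-assisted tunneling is needed. The depleted pattern \eqref{eq:explicit} is the natural first target. Its lattice is a Lieb lattice with one link site in four removed. Its potential and detuning have the period of the eight-site cell.

The Raman field is the sum of a part with this same period and a part proportional to $e^{i\varphi}$. Since $x-y=4n_2$ on the $A$ sites, the second part is one running wave along a lattice diagonal with a cell-periodic complex amplitude. A diagonal running wave is also used in Refs.~\cite{S1,S2}. Its wave vector fixes $\theta$, and thereby selects $C$ and the supercell size.

The uniform lattice is more demanding. It needs site-resolved light shifts and the corrections $u,v,u',v'$, which are obtained from the convergent iteration \eqref{eq:iter}. We have not optimized the constants. The proof takes $\epsilon$ exponentially small in $|C|$, so the values of $K$ and $q_0$ that it provides are far too large to serve as experimental estimates.

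In either geometry, a periodic error of norm $\nu$ in the fields moves each eigenvalue by at most $\nu$. The width then grows by at most $2\nu$, and the Chern numbers are unchanged as long as $2\nu<\Delta$. With the Fermi energy in the gap just below the flat band, the system is a quantum anomalous Hall insulator with total Chern number $-C$. Filling the flat band brings the total to zero. The detection methods reviewed in Ref.~\cite{S2} apply to this change.

\section{Conclusions - Outlook}\label{sec:concl}

We have shown that a twistless bilayer with real nearest-neighbor tunneling supports quantum anomalous Hall phases with every Chern number. The triplet $(-1,1,0)$ of Ref.~\cite{S2} has the counterpart $(-C,C,0)$, in which the middle entry belongs to a single flat band. At fixed field strength, its width is $e^{-\Theta(N)}t$ and its gap is $\Theta(t/\sqrt N)$, and both orders are optimal. A prescribed ratio $\Delta/W$ can therefore be reached with a supercell whose size grows only as the logarithm of that ratio.

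Our supercells are long strips, larger than the eight-site cell of Ref.~\cite{S2}, and the flat band lies inside the spectrum. We have made no claim about its quantum geometry or about interacting phases. Natural next questions are (i) the best constant in the exponent of the width, (ii) whether the field bound on the uniform lattice can be made independent of $C$, and (iii) whether partial filling of these bands gives fractional Chern insulators.

\end{document}
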